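# A Complexity Dichotomy for Multi-Way Statistical Tables

Claude

*Autonomous unpublished manuscript*

**Abstract**

The difficulty of finding a table with prescribed marginals depends on which marginals are prescribed and on which sides of the table may grow. We determine this dependence in every dimension, for every collection of marginals and every choice of growing sides, when the fixed sides have length at least three.

A single combinatorial condition divides all these models into *tame* and *wild* ones. In a tame model, existence and entry-security are decidable in polynomial time, even for binary marginals. In a wild model both are NP-complete, even for unary marginals. The number three is best possible unless P = NP. We also classify exact counting for binary marginals.

The hardness comes from a universality theorem: every bounded integer program is a projection of a set of tables of any given wild model.

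## 1 Introduction

Let $V$ be a finite set of *variables*, where $v\in V$ has the *levels* $0,\dots,n_v-1$. A *cell* is a choice of a level for each variable, and a *table* $w$ assigns a nonnegative integer to each cell. For $F\subseteq V$, the *marginal* $w_F$ is the table on $F$ obtained by summing out the other variables.

When some marginals are released, the sets whose marginals become known form a simplicial complex $\Delta$, which we assume contains all singletons. Its members are *faces* and its maximal members are *facets*. We list facets in brackets, so $[XY][XZ][YZ]$ stands for the 2-marginals of a 3-way table.

A *model* consists of $\Delta$ and a division of $V$ into *short* and *long* variables. The number of levels of a short variable is fixed as part of the model, and that of a long variable is part of the input. The input also lists, entry by entry, a marginal for each facet.

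De Loera and Onn [7] studied the **existence**, **counting** and **entry-security** problems for $[XY][XZ][YZ]$. They found all three intractable when $X,Y$ are long and $Z$ has only a few levels. The question behind their work is which releases of marginals can be analyzed efficiently. We answer it for arbitrary $\Delta$, in terms of the following notions.

Two variables are *adjacent* if they lie in a common face. A set $W\subseteq V$ is *prime* if there is no face $T\subseteq W$, possibly empty, for which the graph induced on $W\setminus T$ has more than one component. Let $\Delta[W]$ be the complex of faces contained in $W$. Variables $X,Y$ *cross in $W$* if $\Delta[W]$ has a facet containing both, a facet containing $X$ but not $Y$, and a facet containing $Y$ but not $X$.

**Definition.** A model is *wild* if two long variables cross in some prime set. Otherwise it is *tame*.

Wildness can be tested in time polynomial in the list of facets (Remark 2.2). Here are some examples.

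* The model of all $m$-marginals of a $d$-way table, $2\le m<d$, is tame exactly when at most one variable is long.
* If $\Delta$ is a graph, the model is wild exactly when some edge between two long variables lies on a cycle.
* With only $X,Y$ long, the models $[XYB][XYC][XA][ABC]$ and $[XYB][XA][AB][YC][BC]$ are tame, whereas the following one is wild:
$$[XYB][XYC][XA][YD][AB][AC][BD][CD].\tag{1}$$

Subsections 1.1–1.3 give the results on the three problems, and Subsection 1.4 gives the universality theorem.

### 1.1 Table existence

The **existence problem** asks whether some table has the given marginals. A necessary condition is that they be *consistent*, meaning that any two of them induce the same marginal on their common variables.

For decomposable complexes consistency is also sufficient, a fact that goes back to Vorob'ev [17]. For $[XY][XZ][YZ]$, NP-completeness was proved by Irving and Jerrum [13] with three long variables, and in [7] with two long variables and $n_Z=3$. Models with one long variable are solvable in polynomial time by $n$-fold integer programming [6, 16]. The closest earlier classification is that of Atserias and Kolaitis [1]: if *all* variables are long, the problem is polynomial for decomposable complexes and NP-complete for the others. The next theorem contains these complexity results and settles the cases between them.

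**Theorem 1.1** *For every model whose short variables have at least three levels, the existence problem has the following complexity.*

| | tame | wild |
|---|---|---|
| *unary* marginals | P | NP-complete |
| *binary* marginals | P | NP-complete |

*The hardness holds for consistent marginals. The algorithm needs no assumption on the numbers of levels.*

The algorithm combines decomposition along faces (cf. [9, 15]) with integer programming of bounded treedepth [4, 14]. The main work is to show that *every* model beyond the reach of this method is hard.

For this we must carry information from a facet containing $X$ to a facet containing $Y$, without revealing it to any facet that contains both. Copying a value along a path does not suffice. In (1), for instance, every path from $A$ to $D$ avoiding $X,Y$ meets $B$ or $C$, and each of these is released together with $X,Y$. The task resembles secure message transmission [10]. However, sending a separate share around each eavesdropping facet needs a number of levels that grows with $\Delta$. We construct instead a sequence of separators along which one bit can be passed using two levels per variable. A third level then gives NP-hardness.

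### 1.2 Table counting

The **counting problem** asks for the number of tables with the given marginals. For binary marginals its classification is a short consequence of results of Barvinok [2] and of Dyer, Kannan and Mount [11].

**Theorem 1.2** *For every model whose short variables have at least two levels, the counting problem has the following complexity.*

| | every long variable lies in every facet | otherwise |
|---|---|---|
| *binary* marginals | polynomial time | #P-complete |

### 1.3 Table entry-security

A release protects a cell only if the marginals leave its entry sufficiently undetermined. In the **entry-security problem** we are given feasible marginals, a cell and an interval. We ask whether some table with these marginals has its entry at that cell in the interval. The cell is *disclosed* if its entry is the same in all such tables.

Dobra and Fienberg [9] gave sharp bounds on entries for decomposable complexes. Hardness for $[XY][XZ][YZ]$ appears in [7, 8, 13].

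**Theorem 1.3** *For every model whose short variables have at least three levels, the complexities are as follows.*

| | tame | wild |
|---|---|---|
| entry-security, *unary* or *binary* marginals | P | NP-complete |
| deciding disclosure, *binary* marginals | P | coNP-complete |

### 1.4 Multi-index transportation polytopes and the power of wild models

The *transportation polytope* of a collection of marginals consists of the nonnegative real arrays having those marginals. De Loera and Onn [8] showed that slim 3-way transportation polytopes represent all rational polytopes. If bijections are replaced by projections, this extends to every wild model.

**Theorem 1.4** *Fix a wild model whose short variables have at least three levels. Let $\Pi=\{y\ge0: My=b\}$ be a nonempty bounded polytope given by integer data. One can compute in polynomial time marginals, with transportation polytope $\mathcal T$, and a linear map that takes $\mathcal T$ onto $\Pi$ and the tables in $\mathcal T$ onto the integer points of $\Pi$.*

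*Moreover, for each coordinate $y_s$ one can compute a cell whose maximum over $\mathcal T$ equals the maximum of $y_s$ over $\Pi$. The same equality holds for the maxima over integer points, when such points exist.*

Thus in any wild model, finding the largest possible value of one entry is as hard as bounded integer programming.

Three questions remain outside these theorems. The first concerns wild models with two-level variables, where the answer is different. The wild model $[XY][XZ][YZ]$ with $n_Z=2$ is a network flow problem, so the bound three cannot be lowered unless P = NP. The model $[XYB][XA][YA][AB]$ with $n_A=n_B=2$ contains the exact perfect matching problem for bipartite graphs, with $B$ the color of an edge and $A$ its membership in the matching. The other two questions are the classification of counting for unary marginals, and the hardness of finding the *smallest* value of an entry in a wild model.

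## 2 The table existence problem

We prove Theorem 1.1, treating tame models in Subsection 2.1 and wild models in Subsections 2.2–2.4. Since $|V|$ is fixed, a table has polynomial size, so the problem lies in NP. We write $\mathbf 1(\cdot)$ for the indicator of a condition.

### 2.1 Tame models

We need a standard fact (cf. [9]). A table on a subset of the variables is evaluated at a cell by ignoring the other coordinates.

**Lemma 2.1** *Let $w',w''$ be tables on $W',W''$ with the same marginal on $T=W'\cap W''$. Then some table on $W'\cup W''$ has both as marginals. The values of such tables at a cell $i$ are exactly the integers $e$ with*
$$\max\{0,\ w'(i)+w''(i)-w''_T(i)\}\le e\le\min\{w'(i),w''(i)\}.\tag{2}$$

**Proof.** For each cell of $T$ we need a 2-way table with given row and column sums of equal total. Such a table can be filled greedily. For the second statement, merge all rows except that of $i$, and likewise the columns. Then (2) says that the resulting $2\times2$ table is nonnegative. Any such $2\times 2$ table can be refined again by two greedy fillings. □

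A system of equations has *dual treedepth at most $\delta$* if its equations can be arranged in a rooted forest of height at most $\delta$, so that of any two equations sharing an unknown, one is an ancestor of the other. We use the following result of Koutecký, Levin and Onn [14]. *For fixed $\delta$, solvability in nonnegative integers of such a system, with coefficients $0,\pm1$ and binary right-hand side, is decidable in polynomial time.*

**Proof of Theorem 1.1 for tame models.** Reject inconsistent marginals. Every face now has a well-defined marginal.

If $V$ is not prime, it is the union of two proper subsets $W',W''$ that meet in a face, such that every face lies in one of them. By Lemma 2.1, a table exists if and only if tables exist for $\Delta[W']$ and $\Delta[W'']$. Repeating this leaves a fixed number of prime *pieces*.

Let $W$ be a piece and let $Z$ be its set of short variables. The *star* of a variable is the set of facets of $\Delta[W]$ containing it. By tameness, the stars of any two long variables are nested or disjoint. (This is the condition that defines hierarchical queries in [5].)

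Order the long variables by decreasing size of star, breaking ties arbitrarily. Let $P(X)$ consist of $X$ and all earlier long variables whose stars contain the star of $X$. Then $P(X)^-:=P(X)\setminus\{X\}$ is either empty or equal to $P(X')$ for its last element $X'$. Likewise, the set of long variables of a facet is either empty or equal to $P(X)$ for its last element $X$. So the sets $P(X)$, together with $\emptyset$, form a rooted tree.

For each node $P$ of this tree introduce an unknown table $w^P$ on $Z\cup P$. Impose the following equations:

* for each facet $F$ with $F\setminus Z=P$, the $F$-marginal of $w^P$ is the given one;
* for $P\neq\emptyset$, the marginal of $w^P$ on $Z\cup P^-$ equals $w^{P^-}$.

The marginals of a feasible table solve this system. Conversely, a solution can be glued into a feasible table by Lemma 2.1, adding the long variables in order.

To bound the treedepth, form the tree of pairs $(P,i)$, where $i$ is a cell of $P$ and the parent of $(P,i)$ is its restriction to $P^-$. Each equation prescribes one entry of a marginal. Place it at the pair given by the long coordinates of that entry. A bounded number of equations is placed at each pair, and the tree has bounded height. An entry of $w^P$ with long coordinates $i$ occurs only in equations placed at $(P,i)$ or at its parent. Replacing each pair by a path through its equations shows that the dual treedepth is bounded in terms of the model. The cited result now applies. □

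**Remark 2.2** In a split $W'\cup W''$ as above, every prime set lies in $W'$ or in $W''$. Variables that cross in a set also cross in its supersets. Hence wildness can be tested on the pieces.

Each split separates a nonadjacent pair, and no such pair lies on both sides, so there are fewer than $|V|^2$ splits. To find a split, it suffices to try the neighborhood of each component left by the removal of a facet. The test therefore takes polynomial time.

### 2.2 A chain of hidden sets

For the rest of this section, let $X,Y$ be long variables that cross in a prime set $W$. Call $T\subseteq W\setminus\{X,Y\}$ *visible* if $T\cup\{X,Y\}$ is a face, and *hidden* otherwise. The empty set is visible, subsets of visible sets are visible, and visible sets are cliques. A function is *visible* if it is a sum of functions each depending only on the variables of a visible set.

For a sequence of hidden sets $S_0,\dots,S_r$ with $r\ge0$, let
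$$L_j=S_j\setminus S_{j+1},\qquad E_j=S_{j+1}\setminus S_j$$
be the variables *leaving* and *entering* at step $j$. The sequence is a *chain* if:

* **(C1)** $S_0$ and $S_r$ are minimal hidden sets, and $S_0\cup\{X\}$ and $S_r\cup\{Y\}$ are faces;
* **(C2)** for each variable $v$, the indices $j$ with $v\in S_j$ are consecutive;
* **(C3)** $L_j$ and $E_j$ are nonempty, and each variable of $L_j$ is adjacent to each variable of $E_j$;
* **(C4)** no variable of $L_j$ is adjacent to a variable of $E_k$ with $k>j$.

The next proof uses the familiar operation of pushing a separator past one of its vertices (cf. [3]).

**Lemma 2.3** *A chain exists.*

**Proof.** If $F$ is a facet of $\Delta[W]$ containing $X$ but not $Y$, then $F\setminus\{X\}$ is hidden. Choose a minimal hidden subset $N_X$ of it, and choose $N_Y$ symmetrically.

To the graph on $W\setminus\{X,Y\}$ add a vertex $t$ whose neighborhood is $N_Y$. For a vertex set $H$, let $\partial H$ be the set of its neighbors outside $H$.

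If $H$ contains $t$ and avoids $N_X$, then $\partial H$ is hidden. Indeed, suppose it were visible. Then $N_Y\setminus\partial H$ would be a nonempty subset of $H$, and $N_X\setminus\partial H$ would be a nonempty set outside $H\cup\partial H$. The face $\partial H\cup\{X,Y\}$ would disconnect $W$, contrary to primality.

We construct connected sets $H_0\supsetneq H_1\supsetneq\cdots$ containing $t$, and put $S_j=\partial H_j$. Let $H_0$ be the component of $t$ after the removal of $N_X$. Then $S_0\subseteq N_X$, and minimality gives $S_0=N_X$.

If $S_j\subseteq N_Y$, then $S_j=N_Y$ and we stop. Otherwise, for $a\in S_j\setminus N_Y$, let $H(a)$ be the component of $t$ after the neighbors of $a$ are removed from $H_j$. It is a proper subset of $H_j$. Choose $a$ with $|H(a)|$ largest, and set $H_{j+1}=H(a)$.

The set $E_j=\partial H(a)\cap H_j$ consists of neighbors of $a$, and it is nonempty because $H_j$ is connected. The set $L_j$ consists of the variables of $S_j$ with no neighbor in $H_{j+1}$, so it contains $a$. Any $a'\in L_j$ lies outside $N_Y$ and satisfies $H(a')\supseteq H(a)$. By maximality $H(a')=H(a)$, so $a'$ too is adjacent to all of $E_j$. This proves (C3).

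A variable of $L_j$ has no neighbor in any later $H_k$. This gives (C2), and also (C4) because $E_k\subseteq H_k$. The process stops since the sets $H_j$ shrink. □

### 2.3 Passing one bit along the chain

Fix a chain for which $R=S_0\cup\dots\cup S_r$ is as small as possible. For $z\in\{0,1\}^R$ put $\psi(z)=\prod_{v\in S_r}z_v$. Given $\beta\in\{0,1\}^{R\setminus S_0}$, call $z$ *admissible* if
$$z_a=1\ \Longrightarrow\ z_b=\beta_b\qquad\text{for all } j,\ a\in L_j,\ b\in E_j.\tag{3}$$
By (C3), each of these implications involves only the variables of a face.

**Lemma 2.4** *There are a vector $\beta$ and functions $m,\varphi,\kappa$ on $\{0,1\}^R$ with the following properties.*

*(a) The values of $m$ are $0,\pm1$, and its marginal on every visible subset of $R$ is zero.*

*(b) The function $\varphi$ has values $0,1$ and depends only on $z_{S_0}$. The function $\kappa$ is nonnegative and visible.*

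*(c) Every admissible $z$ satisfies $\varphi(z)+\kappa(z)\le\psi(z)$. Every $z$ in the support of $m$ is admissible and satisfies this with equality.*

*(d) Exactly one point $z^*$ in the support of $m$ has $\varphi(z^*)=1$, and $m(z^*)=1$.*

**Proof.** *Step 1: formulas.* A *formula* on a set $S$ is a partition of $S$ into blocks of two kinds. A *clause* $\Gamma$ has the value $\mathbf 1(z_\Gamma\ne0)$, and a *negated singleton* $\{v\}$ has the value $\mathbf 1(z_v=0)$. The value of the formula is the product of the values of its blocks. A clause is *large* if it has at least two variables.

We define formulas $f_j,g_j$ on $S_j$ for $j=r,r-1,\dots,0$. Let $f_r$ consist of singleton clauses, so that $f_r=\psi$.

To obtain $g_j$ from $f_j$, repeat the following as long as possible. If a large clause $\Gamma$ contains a variable $v$ with $S_j\setminus\{v\}$ visible, replace $\Gamma$ by the clause $\{v\}$ and the negated singletons of $\Gamma\setminus\{v\}$. We have
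$$\mathbf 1(z_\Gamma\neq0)=\mathbf 1(z_v=1)\,\mathbf 1(z_{\Gamma\setminus v}=0)+\mathbf 1(z_{\Gamma\setminus v}\ne0),$$
so each replacement subtracts a nonnegative function of $z_{S_j\setminus v}$. Therefore
$$f_j=g_j+\kappa_j,\qquad\text{with $\kappa_j$ nonnegative and visible.}\tag{4}$$

Given $g_{j+1}$ and $b\in E_j$, put $\beta_b=0$ if $b$ is negated in $g_{j+1}$, and $\beta_b=1$ otherwise. Obtain $f_j$ from $g_{j+1}$ by one of two rules.

1. If every variable of $E_j$ forms a block by itself, replace these blocks by the single clause $L_j$.
2. If $E_j=\{b\}$ and $b$ lies in a large clause $\Gamma$, replace $\Gamma$ by $(\Gamma\setminus\{b\})\cup L_j$.

*Step 2: one of the rules always applies.* Suppose the construction first fails at step $j$. Then $|E_j|\ge2$, and some $b_0\in E_j$ lies in a large clause of $g_{j+1}$.

As the index decreases, a singleton block stays a singleton until its variable is removed. So $b_0$ lies in a large clause of both $f_l$ and $g_l$ for every $l$ with $b_0\in S_l$. By the definition of $g_l$, the set $S_l\setminus\{b_0\}$ is hidden for all these $l$. Also $b_0\notin S_r$, so $b_0\in L_k$ for some $k>j$.

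If $L_k=\{b_0\}$, then $f_k$ was formed by rule 2, since rule 1 would make $b_0$ a singleton. In that case $E_k=\{b_1\}$, where $b_1$ lies in a large clause of $g_{k+1}$, and we repeat the argument with $b_1$. We obtain variables $b_0,\dots,b_s$, each replaced by the next in a step that changes nothing else, such that $b_s$ leaves together with another variable.

Delete $b_0,\dots,b_s$ from all sets of the chain. Each set loses at most one variable and stays hidden. The sets $S_0,S_r$ are unchanged. The steps replacing $b_i$ by $b_{i+1}$ become repetitions, which we omit. In every remaining step the entering and leaving sets stay nonempty. So (C1)–(C4) still hold, contradicting the minimality of $R$.

*Step 3: the inequality.* An admissible $z$ satisfies
$$\mathbf 1(z_{L_j}\neq0)\le\mathbf 1(z_{E_j}=\beta_{E_j})\qquad\text{for all }j.\tag{5}$$
Under either rule this gives $f_j(z)\le g_{j+1}(z)$. Put $\varphi=g_0$ and $\kappa=\sum_j\kappa_j$. Then (b) holds, and (4) gives $\varphi+\kappa\le f_r=\psi$ at admissible points.

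Let $\Sigma$ be the set of $z$ for which (5) is an equality for every $j$. Its points are admissible and satisfy $f_j=g_{j+1}$ for all $j$. Hence $\varphi+\kappa=\psi$ on $\Sigma$.

*Step 4: the signed array.* Write $\chi_S(z)=\prod_{v\in S}(-1)^{z_v}$. Define $m_j$ on the variables $S_j\cup\dots\cup S_r$ by $m_r=\chi_{S_r}$ and
$$m_j=m_{j+1}\cdot\Big(\mathbf 1(z_{L_j}=0)-\chi_{L_j}\,\mathbf 1(z_{E_j}=\beta_{E_j})\Big).$$
The factor in parentheses is $\pm1$ when (5) is an equality at step $j$, and is zero otherwise. So $m_0$ has support $\Sigma$ and values $0,\pm1$. The sum of the factor over $z_{L_j}$ is $1$, so $m_{j+1}$ is a marginal of $m_j$.

We claim that $m_j$ has marginal $\pm\chi_{S_j}$ on $S_j$, and marginal zero on every visible subset of its variables. This is clear for $j=r$. If it holds for $j+1$, then the marginal of $m_j$ on $S_j\cup S_{j+1}$ has the form
$$\pm\,\chi_{S_{j+1}}\,\mathbf 1(z_{L_j}=0)\ \pm\ \chi_{S_j}\,\mathbf 1(z_{E_j}=\beta_{E_j}).$$
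Summing out any variable of $S_{j+1}$ kills the first term, and summing out any variable of $S_j$ kills the second. In particular, summing out $E_j$ leaves $\pm\chi_{S_j}$.

Now let $T$ be visible. If $T$ avoids $L_j$, its marginal is that of $m_{j+1}$, which is zero. If $T$ meets $L_j$, then $T\subseteq S_j\cup S_{j+1}$ by (C4), because $T$ is a clique. Since $T$ contains neither of the hidden sets $S_j,S_{j+1}$, both terms are killed. This proves the claim. Thus (a) and (c) hold for $m=\pm m_0$.

It remains to prove (d). Since $S_0$ is a minimal hidden set, $g_0$ has no large clause. So $\varphi=1$ for exactly one value of $z_{S_0}$. This value extends to a point of $\Sigma$, because the marginal $\pm\chi_{S_0}$ is nowhere zero.

Any such extension satisfies $g_{j+1}=f_j\ge g_j$, so every $g_j$ equals $1$ on it. If $|E_j|\ge2$, then rule 1 was used, and $g_{j+1}=1$ forces $z_{E_j}=\beta_{E_j}$. If $|E_j|=1$, equality in (5) determines $z_{E_j}$ from $z_{L_j}$. Hence the extension $z^*$ is unique. Choose the sign of $m$ so that $m(z^*)=1$. □

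### 2.4 Two colors and the reduction

Let $I,J,K$ be disjoint index sets. Consider the polytope
$$\mathcal P=\{\xi\in\mathbb R^{I\times J\times K}:\ 0\le\xi_{ijk}\le p_{ijk},\ \ \xi_{i++}=u_i,\ \ \xi_{+j+}=u_j,\ \ \xi_{++k}=u_k\},\tag{6}$$
where the data are nonnegative integers and $+$ denotes summation over an index. We assume that the three families of sums have the same total $U$, and that $u_k\le p_{++k}$ for all $k$. Both conditions hold whenever $\mathcal P$ is nonempty.

**Proposition 2.5** *Fix a wild model whose short variables have at least three levels. From (6) one can compute consistent marginals in polynomial time, both for unary and for binary encoding. Their transportation polytope $\mathcal T$ admits affine maps $\tau:\mathcal P\to\mathcal T$ and $\rho:\mathcal T\to\mathcal P$ with integer coefficients, such that $\rho$ is linear and $\rho\circ\tau$ is the identity.*

*For each $(i,j,k)$ there is a cell whose entry equals $\xi_{ijk}$ in $\tau(\xi)$, and is at most $\rho(w)_{ijk}$ in every $w\in\mathcal T$.*

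**Proof.** *Step 1: two copies of $m$.* Fix $v^*\in S_r$. Draw an arc $a\to b$ for each implication (3) with $\beta_b=1$. Let $Q$ consist of $v^*$ and all variables from which $v^*$ can be reached. No arc leaves a variable of $S_r$, so $Q\cap S_r=\{v^*\}$. Every admissible $z$ has two properties.

* **(Q1)** If $z_{v^*}=0$, then $z_Q=0$.
* **(Q2)** Setting $z_Q$ to zero gives an admissible point.

The first follows by moving along the arcs. The second holds because an implication with $a\notin Q$ and $b\in Q$ has $\beta_b=0$.

For a *color* $c\in\{1,2\}$, let $\gamma_c(z)\in\{0,1,2\}^R$ be obtained from $z$ by multiplying the coordinates in $Q$ by $c$. In the other direction, for any cell $\omega$ define $\pi_c(\omega)\in\{0,1\}^R$ by
$$\pi_c(\omega)_v=\mathbf 1(\omega_v=c)\quad(v\in Q),\qquad \pi_c(\omega)_v=\mathbf 1(\omega_v=1)\quad(v\in R\setminus Q).$$
Define $m^c$ by $m^c(\gamma_c z)=m(z)$, and $m^c=0$ elsewhere. Since $\gamma_c$ acts coordinatewise, the visible marginals of $m^c$ vanish. Let $\Omega$ be the union of the supports of $m^1$ and $m^2$. Let $\varphi^c,\kappa^c,\psi^c$ be the compositions of $\varphi,\kappa,\psi$ with $\pi_c$.

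Let $z$ lie in the support of $m$. Then $\pi_c\gamma_c z=z$. For $c'\ne c$, the point $\pi_c\gamma_{c'}z$ is $z$ with $z_Q$ set to zero. It is admissible by (Q2), and $\psi$ vanishes on it. By Lemma 2.4(c), so do $\varphi$ and $\kappa$. Consequently, for $\omega\in\Omega$,
$$\pi_c(\omega)\text{ is admissible},\qquad \varphi^c(\omega)+\kappa^c(\omega)=\psi^c(\omega),\qquad\varphi^c(\omega)=\mathbf 1(\omega=\gamma_c z^*).\tag{7}$$
Also $z^*_{v^*}=1$, because $\psi(z^*)\ge\varphi(z^*)=1$. So $m^c(\gamma_cz^*)=1$ and $m^{c'}(\gamma_cz^*)=0$.

Put $\mu=m^1-m^2$. By (Q1), the two copies agree at all points with $\omega_{v^*}=0$. Hence $\omega_{v^*}\in\{1,2\}$ on the support of $\mu$. Let $\eta$ be the indicator that all variables of $S_r\setminus\{v^*\}$ equal $1$. It is visible by (C1), and
$$\psi^1+\psi^2\le\eta\ \text{ everywhere, with equality on the support of }\mu.\tag{8}$$

*Step 2: the marginals.* We arrange the levels of $X$ and $Y$ as in [7]. The levels of $X$ are the pairs $ij\in I\times J$, and those of $Y$ are the elements of $I\cup J\cup K$. Other long variables get three levels. In the arrays we construct, all variables outside $R\cup\{X,Y\}$ are held at level $0$. Such an array is specified by its *slices*, one function on the cells of $R$ for each pair $(x,y)$.

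Write $f=f^+-f^-$ for the decomposition into positive and negative parts. For any real array $\xi$, define $\tau(\xi)$ by
$$\begin{aligned}
\tau(\xi)_{ij,\,k}&=p_{ijk}\,\mu^-+\xi_{ijk}\,\mu,\\
\tau(\xi)_{ij,\,i}&=U(m^1)^+-\xi_{ij+}\,m^1,\\
\tau(\xi)_{ij,\,j}&=U(m^2)^-+\xi_{ij+}\,m^2,
\end{aligned}$$
with all other slices zero. For $\xi\in\mathcal P$ we have $0\le\xi_{ijk}\le p_{ijk}$ and $0\le\xi_{ij+}\le U$, so $\tau(\xi)\ge0$.

Consider the marginal of $\tau(\xi)$ on a face $F$.

* If $X,Y\in F$, it does not depend on $\xi$, because $F\cap R$ is visible.
* If $X\in F$ and $Y\notin F$, it does not depend on $\xi$, because the terms involving $\xi$ cancel in the sum over $y$.
* If $X\notin F$, it depends only on the sums $\xi_{i++},\xi_{+j+},\xi_{++k}$.

Choose an integer array $\xi^\circ$ with the sums prescribed in (6), ignoring the bounds, and put $w^\circ=\tau(\xi^\circ)$. We prescribe the facet marginals of $w^\circ$.

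These marginals are consistent and integral. They are also nonnegative. In the first two cases they are marginals of $\tau(0)\ge0$. In the third case, the sum of the slices over $x$ is nonnegative because $u_k\le p_{++k}$ and $u_i,u_j\le U$. The three cases also show that $\tau(\mathcal P)\subseteq\mathcal T$.

For an array $w$, let $t^c_{xy}(w)$ be the sum of its entries over the cells with $X=x$, $Y=y$ and $\varphi^c=1$. Define $\rho(w)_{ijk}=t^1_{ij,k}(w)$. By (7), the values for $\tau(\xi)$ are as follows. The last two columns assume that $\xi$ has the prescribed sums.

| $y$ | $t^1_{ij,y}$ | $t^2_{ij,y}$ | $\sum_x t^1_{xy}$ | $\sum_x t^2_{xy}$ |
|---|---|---|---|---|
| $k$ | $\xi_{ijk}$ | $p_{ijk}-\xi_{ijk}$ | $u_k$ | $p_{++k}-u_k$ |
| $i$ | $U-\xi_{ij+}$ | $0$ | $\lvert J\rvert U-u_i$ | $0$ |
| $j$ | $0$ | $\xi_{ij+}$ | $0$ | $u_j$ |

In particular $\rho(\tau(\xi))=\xi$, and
$$\sum_y t^1_{ij,y}=U,\qquad\sum_y t^2_{ij,y}=p_{ij+}.\tag{9}$$

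*Step 3: every $w\in\mathcal T$ has $\rho(w)\in\mathcal P$.* We repeatedly use one observation. If $h$ is a sum of functions each depending only on the variables of a face, then
$$\langle w,h\rangle=\langle w^\circ,h\rangle.\tag{10}$$

First take for $h$ the indicator that $\pi_c$ violates a given implication (3). By (7), the right side of (10) is zero. As $w\ge0$, both projections of every cell in the support of $w$ are admissible. Hence $\psi^c-\varphi^c-\kappa^c\ge0$ on that support. Applying (10) and (7) to this function gives
$$\varphi^c=\psi^c-\kappa^c\quad\text{on the supports of both $w$ and }w^\circ.\tag{11}$$

Write $t^c_{xy}=t^c_{xy}(w)\ge0$. By (C1), we may apply (10) to $\mathbf 1(X=x)\varphi^c$ and to $\mathbf 1(Y=y)(\psi^c-\kappa^c)$. With (11), this shows that the $t^c_{xy}$ satisfy (9) and have the sums over $x$ listed in the table. Since $\{X,Y\}$ is a face, $w$ vanishes outside the three kinds of slices used in Step 2.

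Next let $\theta=\eta-\kappa^1-\kappa^2$, a visible function. By (8) and (11), $\varphi^1+\varphi^2\le\theta$ on the support of $w$. By (7) and (8), equality holds on the support of $\mu$, which contains the support of the slice $w^\circ_{ij,k}$. Applying (10) to $\mathbf 1(X=ij,\,Y=k)\,\theta$ gives
$$t^1_{ij,k}+t^2_{ij,k}\le p_{ijk}.$$
Summed over $ij$, both sides equal $p_{++k}$. So all these inequalities are equalities.

Put $\xi=\rho(w)$. We have shown that $0\le\xi_{ijk}\le p_{ijk}$, that $\xi_{++k}=u_k$, and that $t^2_{ij,k}=p_{ijk}-\xi_{ijk}$. The zero sums in the table force $t^2_{ij,i}=t^1_{ij,j}=0$. Now (9) gives
$$t^1_{ij,i}=U-\xi_{ij+},\qquad t^2_{ij,j}=\xi_{ij+}.$$
The two remaining sums in the table give $\xi_{i++}=u_i$ and $\xi_{+j+}=u_j$. Thus $\xi\in\mathcal P$.

For the last assertion, take the cell $\gamma_1z^*$ in the slice $(ij,k)$. Its entry in $\tau(\xi)$ is $\xi_{ijk}$, and its entry in $w$ is one of the terms of $t^1_{ij,k}(w)$. □

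**Proof of Theorem 1.1 for wild models.** Three-dimensional matching asks for an integer point of (6), where $|I|=|J|=|K|$, all prescribed sums are $1$, and all bounds are $0$ or $1$. Instances with some $p_{++k}=0$ are trivial. For the others, Proposition 2.5 gives consistent unary marginals that admit a table exactly when $\mathcal P$ has an integer point. □

**Example 2.6** In the model (1), the visible sets are $\emptyset,\{B\},\{C\}$, and a smallest chain is $\{A\},\{B,C\},\{D\}$. Breaking the clause $\{B,C\}$ at $v=C$ gives $\beta_B=0$ and $\beta_C=\beta_D=1$. The inequality of Lemma 2.4 is $z_A+z_B\le z_D$.

In the coordinates $ABCD$, the array $m$ equals $1$ at $1011$ and $0101$, and $-1$ at $0111$ and $0000$. All four variables lie in $Q$. A slice $(ij,k)$ with $p_{ijk}=1$ holds the three records
$$1011,\ 0101,\ 0222\quad\text{if }\xi_{ijk}=1,\qquad\qquad 2022,\ 0202,\ 0111\quad\text{if }\xi_{ijk}=0.$$
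The marginals on $A$ and on $D$ distinguish the two states, while those on $B$ and on $C$ do not.

## 3 The table counting problem

**Proof of Theorem 1.2.** Suppose every long variable lies in every facet. Then the problem splits into independent problems, one for each choice of levels of the long variables. Each asks for the number of integer points in a polytope of fixed dimension, which is computable in polynomial time [2]. The answer is the product of these numbers.

Otherwise, some facet $F$ omits a long variable $X$. Let $N$ be a minimal nonface contained in $F\cup\{X\}$. It contains $X$, and $S=N\setminus\{X\}$ is nonempty. Using zero marginals, confine the variables of $S$ to the levels $0,1$ and those outside $N$ to the level $0$. What remains to be prescribed is the marginal on each proper subset of $N$.

Counting $2\times n$ tables with given binary row and column sums is #P-complete [11]. Let the row sums be $a_0,a_1$ and the column sums be $c_1,\dots,c_n$, with equal totals. Give $X$ one level for each column. For each $v\in S$, let every entry with $X=x$ of the marginal on $N\setminus\{v\}$ be $c_x$. Let the marginal on $S$ be $a_0$ at the points of even weight in $\{0,1\}^S$, and $a_1$ at the points of odd weight.

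The first conditions say that, for $X=x$, the entries at adjacent vertices of the cube $\{0,1\}^S$ add up to $c_x$. So all even points carry a common value $\xi_x$, and all odd points carry $c_x-\xi_x$. The marginal on $S$ says that $\sum_x\xi_x=a_0$. The tables are therefore in bijection with the given $2\times n$ tables. Membership in #P is clear. □

## 4 The table entry-security problem

**Proof of Theorem 1.3.** Consider first a tame model. Take the union of the systems of Subsection 2.1 over all pieces. It has bounded dual treedepth. A full table is assembled from a solution by a fixed sequence of applications of Lemma 2.1.

For each application introduce an unknown $e$, standing for the entry of the glued table at the given cell, and impose the linear inequalities (2). Each quantity in (2) is a previously introduced unknown, an entry of some $w^P$, or an entry of a given marginal. Finally, require the entry of the full table to lie in the given interval.

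By Lemma 2.1, the enlarged system is solvable exactly when the required table exists. After slack variables are inserted, we have added a bounded number of equations with coefficients $0,\pm1$. Placing them above all roots keeps the treedepth bounded, so the problem is polynomial. Binary search then finds the smallest and largest values of the entry, which decides disclosure.

Now consider a wild model. Membership in NP and in coNP, respectively, is clear. By Proposition 2.5, the largest entry of a table at the cell associated with $(i,j,k)$ equals the largest value of $\xi_{ijk}$ at an integer point of $\mathcal P$.

We apply this to a system taken from [7]. Start with an instance of three-dimensional matching on three sets of size $n$, and add to each set an index $*$ with prescribed sum $2n$. Triples with one, two and three stars get the bounds $0$, $1$ and $2n$, respectively.

The integer points correspond to the partial matchings, and a matching of size $s$ has $\xi_{***}=2s$. The empty matching shows that the marginals are feasible. The associated entry can equal $2n$ exactly when a perfect matching exists. This proves NP-hardness for unary marginals.

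For disclosure we use Theorem 1.4, proved below. Let $M$ be the element-triple incidence matrix of an instance of three-dimensional matching, and let $\mathbf e$ be the all-ones vector. Consider the bounded polytope
$$\{(y,s,s')\ge0:\ My=s\,\mathbf e,\ \ s+s'=1\}.$$
It has an integer point with $s=0$. It has one with $s=1$ exactly when a perfect matching exists. By Proposition 2.5, the images under $\tau$ of the corresponding points of $\mathcal P$ have the entries $0$ and $1$ at the cell associated with $s$. If there is no perfect matching, that entry is $0$ in every table. So the cell is disclosed if and only if there is no perfect matching. □

## 5 Multi-index transportation polytopes and the power of wild models

**Proof of Theorem 1.4.** We use the following result of De Loera and Onn [8]. *From a bounded polytope $\Pi=\{y\ge0:My=b\}$ with integer data, one can construct in polynomial time a polytope $\mathcal P$ of the form (6) and a coordinate projection $\sigma$, such that $\sigma$ is a bijection from $\mathcal P$ to $\Pi$ and also a bijection between their integer points.*

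Apply Proposition 2.5 to $\mathcal P$. The maps $\rho$ and $\tau$ preserve integrality, and $\rho\circ\tau$ is the identity. So $\rho$ takes $\mathcal T$ onto $\mathcal P$, and the tables in $\mathcal T$ onto the integer points of $\mathcal P$. The required linear map is $\sigma\circ\rho$.

Each $y_s$ is some coordinate $\xi_{ijk}$. The statement on maxima therefore follows from the last assertion of Proposition 2.5. □

**Example 5.1** For a positive integer $N$, let $\Pi=\{y\ge0:\ 2y_1+y_2=1,\ y_3=2Ny_1\}$. The coordinate $y_3$ ranges over $[0,N]$, but it is $0$ at the only integer point.

So every wild model covered by Theorem 1.4 has feasible marginals and a cell for which linear programming gives the range $[0,N]$, although the entry is $0$ in every table. In none of these models does a wide linear programming range certify that a cell is protected.
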